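# A short proof of the equivariant homotopy classification theorem for crossed complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any topological group $G$, Brown, Golasiński, Porter and Tonks described the space of $G$-maps into the classifying space of an equivariant crossed complex. We give a short proof that uses no higher Eilenberg–Zilber homotopies and no coherent adjunction. The main step is to adjoin one object to the orbit category. We also show that a strictification asserted in the original paper does not always exist, and we state the theorem so that it covers both the strict and the coherent case.

## 1. Introduction

### Previous results

Brown and Higgins [BH2] described the space of maps from a CW-complex to the classifying space of a crossed complex. Brown, Golasiński, Porter and Tonks made this equivariant, first for a class of groups including the discrete ones [BGPT1], and then for all topological groups. Their main theorem [BGPT2, Theorem 6.2] is an equivalence
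$$\mathrm{Map}_G(X,B^GC)\simeq \mathrm{Coh}(\underline{\pi R(X)},C),$$
whose right side is a space of homotopy coherent transformations. They give two forms of the "equivariant singular crossed complex" of $X$: a homotopy coherent diagram $\pi\mathrm S(R(X))$, and its rectification $\underline{\pi R(X)}$.

The difficulty is that the fundamental crossed complex functor $\pi$ is not simplicial. The proof in [BGPT2] uses Tonks's cubical system of higher Eilenberg–Zilber homotopies (§1), enriches the nerve (§2), and makes $\pi$ coherent (§3). It then makes both adjunction maps and the homotopy between them coherent (§§4–5).

I know of no other published proof. One could start instead from the adjunction of quasicategories induced by $\pi$ (see [S]). One would then still have to identify the abstract left adjoint and mapping spaces with the explicit ones in the theorem.

### What is new

The nerve is represented by the crossed complex of a point. So if we extend the fixed-point diagram of $X$ by one object whose value is a point, the unit of the adjunction becomes part of the coherent diagram. It is then *strictly* natural on a resolution, and the theorem follows from the homotopy invariance of coherent ends. This replaces §§2, 4 and 5 of [BGPT2]. A single lifting argument replaces §§1 and 3.

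No result proved in [BGPT1] or [BGPT2] is used. The substantial inputs are (I)–(III) below, on which the original proof also rests.

**A correction.** We prove the equivalence for the coherent diagram without restriction, and for every strict rectification of it. The further assertion in [BGPT2] that a strict rectification always exists is false. Section 5 shows that for $G=X=S^1\times S^1$, *no* strict diagram satisfies the conclusion of the theorem. That section is not used in the proof.

The underlying principle, that objectwise universal arrows assemble into a left adjoint, is classical [M, IV.1]. The lifting argument follows the method of Boardman and Vogt [BV]. Lemmas 1–3 are known in substance [BH2, BGPT1, CP2], and we include their proofs.

## 2. Definitions and statement

A *diagram* is a simplicially enriched functor, and *natural* means strictly natural in the enriched sense. We write $I=\Delta^1$, $\mathrm{Map}$ for simplicial mapping spaces, and $[\ ,\ ]$ for homotopy classes.

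### Crossed complexes

**(I)** [BH1, BH2, T] Crossed complexes form a closed monoidal category, whose unit is the terminal object $\mathbf 1=\pi\Delta^0$. Homotopies are morphisms $D\otimes\pi I\to E$. The functor $\pi$ has a right adjoint $N$ with values in Kan complexes. The Alexander–Whitney map
$$\alpha:\pi(K\times L)\to\pi K\otimes\pi L$$
is natural, associative and unital. It is a homotopy equivalence and has a natural section $\beta$. Here naturality is in the ordinary, unenriched sense.

Write $\eta:K\to N\pi K$ for the unit. The simplicial category $\mathcal C$ of crossed complexes has the Kan complexes $\mathcal C(D,E)=N\,\mathrm{CRS}(D,E)$ as mapping spaces, where $\mathrm{CRS}$ is the internal hom. Thus a map $L\to\mathcal C(D,E)$ is a morphism $D\otimes\pi L\to E$. The composite of $f:D\otimes\pi K\to E$ and $g:E\otimes\pi L\to E'$ is
$$g\,(f\otimes1)(1\otimes\alpha):D\otimes\pi(K\times L)\to E'. \tag{1}$$
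In particular
$$N=\mathcal C(\mathbf 1,-),$$
so $N$ is a simplicial functor. Formula (1), with $f$ the counit $\pi NE\to E$, is exactly the enrichment of $N$ used in [BGPT2].

### Coherent ends

For a small simplicial category $A$, put
$$A(a_0,\dots,a_p)=A(a_0,a_1)\times\dots\times A(a_{p-1},a_p).$$
Let $T$ be a diagram of simplicial sets on $A^{op}\times A$. Its *coherent end* $\oint_AT$ [CP2] is the totalization of the cosimplicial space
$$Y^p=\prod_{a_0,\dots,a_p}\mathrm{Map}\big(A(a_0,\dots,a_p),\,T(a_0,a_p)\big). \tag{2}$$
The inner cofaces compose adjacent arrows, the outer ones act on $T$, and the codegeneracies insert identities.

For diagrams $D,D'$ on $A$, the space $\mathrm{Coh}_A(D,D')$ is the coherent end of the mapping spaces from $Da$ to $D'b$. Its vertices are the *coherent transformations*, and $[D,D']$ denotes its set of components.

**(II)** [BK, X.5] Totalization takes fibrant cosimplicial spaces to Kan complexes. It takes levelwise weak equivalences between them to homotopy equivalences.

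### $G$-spaces

As usual, spaces are compactly generated and subgroups are closed. Let $\mathcal O$ be the simplicial orbit category, with mapping spaces $\mathrm{Map}_G(G/H,G/H')$. A $G$-space $X$ gives the diagram $RX(G/H)=\mathrm{Sing}(X^H)$ on $\mathcal O^{op}$. Let $c$ be Elmendorf's bar construction from diagrams to $G$-spaces, in the simplicial form of Cordier and Porter.

**(III)** (Elmendorf's theorem [E, CP1].) If $X$ is a $G$-CW complex and $Y$ is a diagram of Kan complexes on $\mathcal O^{op}$, there is a homotopy equivalence $\mathrm{Map}_G(X,cY)\simeq\mathrm{Coh}_{\mathcal O^{op}}(RX,Y)$.

The classifying space of $C:\mathcal O^{op}\to\mathcal C$ is $B^GC=cNC$.

### Coherent diagrams

A coherent diagram on $A$ is a diagram on the standard resolution $WA$ [DK], written $\mathrm S(A)$ in [BGPT2]. We use its cubical description [BV, BM].

The objects are those of $A$. An $n$-simplex of a mapping space is a word
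$$f_1|_{t_1}f_2|_{t_2}\cdots|_{t_{r-1}}f_r,\qquad (f_i)\in A(a_0,\dots,a_r)_n,\quad t_i\in I_n.$$
The relations are $f|_0g=gf$ and $|_s\,\mathrm{id}\,|_t=|_{\max(s,t)}$, and an identity at either end may be deleted together with its bar. Composition is concatenation with $|_1$. In each simplicial degree, $WA$ is the free category on the words with no identity letter and no bar labelled $0$ or $1$.

Composing the letters defines $q:WA\to A$. On each mapping space, $q$ is a homotopy equivalence whose inverse is the inclusion $s$ of the one-letter words. The homotopy replaces each $t_i$ by $\min(t_i,\tau)$, for $\tau\in I$.

Now let $K$ be a diagram of simplicial sets on $A$. Form $A^+$ by adjoining an object $*$ with
$$A^+(*,a)=Ka,\qquad A^+(*,*)=\Delta^0,\qquad A^+(a,*)=\emptyset .$$
Composition is given by the action of $A$ on $K$. The diagram $K^+=A^+(*,-)$ extends $K$ and sends $*$ to a point.

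**Definition.** A *coherent model of $\pi K$* is the restriction $F:WA\to\mathcal C$ of a diagram $F^+:W(A^+)\to\mathcal C$ such that
$$F^+(*)=\mathbf 1,\qquad F^+(a)=\pi Ka,\qquad F^+(x)=\eta(x)\ \text{ for one-letter words }x\in Ka.$$
A *rectification* of $F$ is a diagram $P:A\to\mathcal C$ with a coherent transformation between $F$ and $Pq$, in either direction, whose components are homotopy equivalences.

The diagram $\pi\mathrm S(K)$ of [BGPT2, §3] is a coherent model by its definition. Its value on a word is given by a formula in the labels and the simplicial maps $Kf_i$, so it is the restriction of $\pi\mathrm S(K^+)$. On a single letter $f$ the formula is $\pi(K^+f)\circ\beta$, which for a letter $x\in Ka$ is $\eta(x)$. The diagram $\underline{\pi R(X)}$ is introduced in [BGPT2, §6] as a rectification of $\pi\mathrm S(RX)$.

**Theorem.** *Let $G$ be a topological group, $X$ a $G$-CW complex, $A=\mathcal O^{op}$, and $C:A\to\mathcal C$ a diagram.*

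*(a) For every coherent model $F$ of $\pi RX$ there is a homotopy equivalence*
$$\mathrm{Map}_G(X,B^GC)\simeq\mathrm{Coh}_{WA}(F,Cq),$$
*and hence a bijection $[X,B^GC]_G\cong[F,Cq]$.*

*(b) For every rectification $P$ of such an $F$ there is a homotopy equivalence*
$$\mathrm{Map}_G(X,B^GC)\simeq\mathrm{Coh}_A(P,C),$$
*and hence a bijection $[X,B^GC]_G\cong[P,C]$.*

*(c) Coherent models of $\pi RX$ exist.*

Part (b), with $P=\underline{\pi R(X)}$, is Theorem 6.2 of [BGPT2]. Part (a) is the same theorem for their other form of the equivariant singular crossed complex. Part (c) makes the result independent of their construction.

## 3. Three lemmas

A map $u:K\to ND=\mathcal C(\mathbf 1,D)$ induces, by composition in $\mathcal C$, a map
$$u^*:\mathcal C(D,E)\to\mathrm{Map}(K,NE).$$

**Lemma 1.** *The map $\eta^*:\mathcal C(\pi K,E)\to\mathrm{Map}(K,NE)$ is a homotopy equivalence. Also, $\mathcal C(-,E)$ preserves homotopy equivalences.*

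*Proof.* The maps $\alpha$ and $\beta$ between $\pi(L\times I)$ and $\pi L\otimes\pi I$ commute with the inclusions of the two ends. They therefore convert homotopies of morphisms into simplicial homotopies and back. Hence, for every simplicial set $L$,
$$[L,\mathcal C(D,E)]=[D\otimes\pi L,E].$$
This proves the second assertion. Together with (1), it identifies $[L,\eta^*]$ with the map
$$[\pi K\otimes\pi L,E]\to[\pi(K\times L),E]$$
induced by $\alpha$. This is a bijection for all $L$ by (I). The source and target of $\eta^*$ are Kan complexes, so $\eta^*$ is a homotopy equivalence. ∎

**Lemma 2.** *Let $q:B\to A$ be the identity on objects and a weak equivalence on mapping spaces. Let $T$ and $T'$ be diagrams of Kan complexes on $A^{op}\times A$ and $B^{op}\times B$ respectively. A natural objectwise weak equivalence $q^*T\to T'$ induces a homotopy equivalence of Kan complexes $\oint_AT\to\oint_BT'$.*

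*Proof.* The matching map of (2) restricts each factor to the subcomplex of strings that contain an identity. It is a Kan fibration because $T(a_0,a_p)$ is Kan. So (2) is fibrant, and likewise for $T'$. The map between these cosimplicial spaces is, in each degree, a product of homotopy equivalences. Apply (II). ∎

The last lemma is needed only for part (b).

**Lemma 3.** *Let $D,D',C:B\to\mathcal C$ be diagrams. If a coherent transformation $\theta:D\to D'$ has homotopy equivalences as components, then $\mathrm{Coh}_B(D,C)\simeq\mathrm{Coh}_B(D',C)$.*

*Proof.* Consider the two-sided bar construction
$$\bar B(x,a)=\int^{[p]}\coprod_{a_0,\dots,a_p}B(x,a_0)\times B(a_0,\dots,a_p)\times B(a_p,a)\times\Delta^p .$$
Let $T(a,b)$ be the space of natural transformations $\bar B(-,a)\to\mathcal C(D-,Cb)$. It is the coherent end of $(x,y)\mapsto\mathrm{Map}(B(y,a),\mathcal C(Dx,Cb))$, so it is Kan.

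The extra degeneracy that appends $\mathrm{id}_a$ makes $\bar B(-,a)\to B(-,a)$ a homotopy equivalence of diagrams. By the Yoneda lemma we obtain a homotopy equivalence
$$i:\mathcal C(Da,Cb)\to T(a,b).$$
Evaluation $e$ at the vertex $(\mathrm{id}_a,\mathrm{id}_a)$ is left inverse to $i$, so it too is a homotopy equivalence.

The formula $(f,\mathbf g,h,t)\mapsto D'h\circ\theta(\mathbf g,t)\circ Df$ defines a natural map $\bar B(x,a)\to\mathcal C(Dx,D'a)$. Composing with it gives
$$j:\mathcal C(D'a,Cb)\to T(a,b).$$
Since $ej=\mathcal C(\theta_a,Cb)$, Lemma 1 shows that $j$ is a homotopy equivalence. Both $i$ and $j$ are natural in $a$ and $b$. Apply Lemma 2 to each. ∎

## 4. Proof of the theorem

Put $K=RX$.

### Part (a)

Define a diagram $M$ on $WA$ by $Ma=W(A^+)(*,a)$. Applying the functors $q$ and $F^+$ to arrows out of $*$ gives maps
$$Ka\xleftarrow{\ q\ }Ma\xrightarrow{\ u\ }\mathcal C(\mathbf 1,Fa)=NFa .$$
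They are natural in $a\in WA$, because functors preserve composition. They therefore induce maps
$$\mathrm{Map}(Ka,NCb)\xrightarrow{\ q^*\ }\mathrm{Map}(Ma,NCb)\xleftarrow{\ u^*\ }\mathcal C(Fa,Cb), \tag{3}$$
natural in $a,b\in WA$.

For fixed $a$, both $q:Ma\to Ka$ and its section $s$ are homotopy equivalences, and $us=\eta$. So $q^*$ and $s^*$ are homotopy equivalences. By Lemma 1, so is $s^*u^*=\eta^*$, and hence so is $u^*$.

Apply (III), and then Lemma 2 to the two maps in (3):
$$\mathrm{Map}_G(X,B^GC)\simeq\mathrm{Coh}_A(K,NC)\xrightarrow{\ \simeq\ }\mathrm{Coh}_{WA}(M,NCq)\xleftarrow{\ \simeq\ }\mathrm{Coh}_{WA}(F,Cq).$$
All four spaces are Kan complexes, so this gives the required homotopy equivalence. Taking components gives the bijection. ∎

### Part (b)

Lemmas 3 and 2 give
$$\mathrm{Coh}_{WA}(F,Cq)\simeq\mathrm{Coh}_{WA}(Pq,Cq)\simeq\mathrm{Coh}_A(P,C).$$
Combine this with (a). ∎

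### Part (c)

Let $W_r\subset W(A^+)$ be the simplicial subcategory generated by the words with at most $r$ letters from $A$. The definition of a coherent model prescribes $F^+$ on $W_0$. Suppose $F^+$ has been defined on $W_{r-1}$.

For objects $a_0,\dots,a_r$ of $A$, let $Z=A(a_0,\dots,a_r)\times I^{r-1}$ be the space of words through these objects. Let $\partial Z$ be the subcomplex where some letter is an identity or some label is $0$ or $1$.

In each simplicial degree, $W_r$ is obtained from $W_{r-1}$ by freely adjoining, for all $a_0,\dots,a_r$, the words $w$ and $x|_tw$ with $w\in Z\setminus\partial Z$, $x\in Ka_0$ and $t\ne0,1$. So to extend $F^+$ by setting $F^+(w)=\varphi(w)$ and $F^+(x|_tw)=H(w,t)(x)$, we need simplicial maps
$$\varphi:Z\to Y:=\mathcal C(\pi Ka_0,\pi Ka_r),\qquad H:Z\times I\to Y':=\mathrm{Map}(Ka_0,N\pi Ka_r)$$
subject to exactly three conditions.

1. The restrictions of $\varphi$ to $\partial Z$ and of $H$ to $\partial Z\times I$ are prescribed, since the corresponding words lie in $W_{r-1}$.
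2. The map $H(-,0)$ is prescribed, since $x|_0w$ lies in $W_{r-1}$.
3. $H(-,1)=\eta^*\varphi$, since $x|_1w$ is the composite of $x$ and $w$.

By Lemma 1, $\eta^*:Y\to Y'$ is a weak equivalence of Kan complexes. Hence its mapping path fibration
$$Q=\{(g,\gamma)\in Y\times (Y')^I:\gamma(1)=\eta^*g\}\longrightarrow Y',\qquad(g,\gamma)\mapsto\gamma(0),$$
is a trivial Kan fibration. Because $F^+$ is a functor on $W_{r-1}$, condition 1 gives a map $\partial Z\to Q$ lying over the map $Z\to Y'$ of condition 2. Extend it to a lift $Z\to Q$. This lift is the required pair $(\varphi,H)$.

Induction defines $F^+$ on $\bigcup_rW_r=W(A^+)$. This completes the proof of the theorem. ∎

## 5. Strict rectifications need not exist

In [BGPT2] the rectification is obtained as a coherent Kan extension. That construction treats $D\otimes\pi L$ as a simplicial tensor in $\mathcal C$. It is one only up to homotopy, because $\alpha$ is not an isomorphism. The following example shows that no other construction can work in general.

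**Proposition.** *Let $G=S^1\times S^1$ act on $X=G$ by translation, and let $A=\mathcal O^{op}$. There is no diagram $P:A\to\mathcal C$ such that $\mathrm{Map}_G(X,B^GC)\simeq\mathrm{Coh}_A(P,C)$ for all diagrams $C$.*

*Proof.* Suppose $P$ exists. By (III), $\mathrm{Coh}_A(P,C)\simeq\mathrm{Coh}_A(RX,NC)$ for all $C$.

Put $\Gamma=A(G/1,G/1)=\mathrm{Sing}\,G$, a connected simplicial abelian group. The diagram $RX=A(G/1,-)$ is $\Gamma$ at $G/1$ and empty elsewhere. Let $C$ be $\mathbf 1$ at $G/1$ and empty elsewhere. Then $\mathrm{Coh}_A(RX,NC)$ is nonempty, so $P$ is also empty away from $G/1$. Write $D=P(G/1)$.

Now let $C$ be constant at $E$, the one-object crossed complex with $\mathbb Z$ in degree 3 and trivial groups elsewhere. Since $E$ is an abelian group object,
$$V=\mathcal C(D,E)\qquad\text{and}\qquad U=\mathrm{Map}(\Gamma,NE)$$
are simplicial abelian groups with $\Gamma$-action. Their homotopy groups vanish above degree 3.

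The two coherent ends reduce to homotopy fixed points. With $E\Gamma$ the contractible bar construction, the hypothesis becomes
$$V^{h\Gamma}\simeq U^{h\Gamma}=\mathrm{Map}(E\Gamma,NE)\simeq K(\mathbb Z,3).$$
In particular $D$ is nonempty. Choose a vertex $v$ of $ND$ and define $o:\Gamma\to ND$ by $o(g)=P(g)\circ v$. This induces an equivariant homomorphism $o^*:V\to U$. We show that its effect on $\pi_1$ is both an isomorphism and zero. That is a contradiction, since $\pi_1U=H^2(G;\mathbb Z)=\mathbb Z$.

*It is an isomorphism.* The morphism $D\to\mathbf 1$ gives a map $NE\to V^\Gamma\to V^{h\Gamma}$. Its composite to $\mathrm{Map}(E\Gamma,NE)$ is the inclusion of the constant maps. So $(o^*)^{h\Gamma}$ is a map of $K(\mathbb Z,3)$'s that is onto on $\pi_3$, and hence is an equivalence. The homotopy fibre $\Phi$ of $o^*$ over $0$ therefore has $\Phi^{h\Gamma}$ contractible.

If $\Phi$ is not contractible, choose the largest $m\ge0$ with $\pi_m\Phi\ne0$. Then $\Omega^m\Phi\to\pi_m\Phi$ is an equivariant weak equivalence onto a discrete group, on which the connected group $\Gamma$ acts trivially. By Lemma 2,
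$$\Omega^m(\Phi^{h\Gamma})=(\Omega^m\Phi)^{h\Gamma}\simeq\pi_m\Phi\neq0,$$
which is impossible. So $\Phi$ is contractible and $\pi_1(o^*)$ is an isomorphism.

*It is zero.* The map $\alpha$ sends a 2-simplex $(k,l)$ to a product of translates of
$$k_0\otimes l_{012},\qquad k_{01}\otimes l_{12},\qquad k_{012}\otimes l_2.$$
Let $\iota$ be the nondegenerate edge of $I$. For $(k,l)=(s_0\iota,s_1\iota)$, each of these terms has a degenerate factor and is trivial. By (1) it follows that, for any edges $f,g$ of $\mathcal C(D,D)$, the simplex
$$s_1g\circ s_0f\circ v:\pi\Delta^2\to D$$
is trivial on the top cell.

Let $\Sigma=\Delta^1/\partial\Delta^1$, and let $x,y\in\Gamma_1$ be the two coordinate loops. Their product is a weak equivalence $j:\Sigma\times\Sigma\to\Gamma$. *Because $\Gamma$ is commutative*, the images of the two nondegenerate triangles can be written as $s_1y\cdot s_0x$ and $s_1x\cdot s_0y$. Since $P$ is strict, $o$ sends both to simplices of the form just considered. So the adjoint $w:\pi(\Sigma\times\Sigma)\to D$ of $oj$ kills both triangles.

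A loop in $V$ at $0$ is a morphism $h:D\otimes\pi I\to E$. The degree 3 generators of $\pi(\Sigma\times\Sigma)\otimes\pi I$ are the two triangles tensored with $\iota$, so $h(w\otimes1)=0$. Thus $j^*o^*=\eta^*\circ\mathcal C(w,E)$ is zero on $\pi_1$. Since $j^*$ is an equivalence, $\pi_1(o^*)=0$. ∎

So the strict form (b) can hold only when a suitable strict diagram exists, whereas the coherent form (a) holds for every topological group and every $G$-CW complex.
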